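\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\lv}{\boldsymbol{\ell}}
\newcommand{\tv}{\boldsymbol{\theta}}
\newcommand{\pv}{\boldsymbol{\pi}}
\newcommand{\wv}{\boldsymbol{w}}
\newcommand{\xv}{\boldsymbol{\xi}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Mn}{M_{\mathrm{naive}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

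\begin{document}

\title{Asymptotic enumeration of symmetric integer\\ matrices at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a complete asymptotic expansion, uniform over all $\ell\ge1$, for the
number of $n\times n$ symmetric non-negative integer matrices with zero diagonal
and all row sums equal to~$\ell$. Its leading term is the formula that McKay and
McLeod proved for large row sums and conjectured in general. The next terms show
that the explicit bound which they also conjectured holds, for large $n$, when
$\ell\le n-C$, but fails when $\ell\ge n+C$, where $C$ is a constant.
We also obtain an asymptotic formula, again at every density, for row sums that
differ by a constant factor.
\end{abstract}

\section{Introduction}\label{S:intro}

For a sequence $\lv=(\ell_1,\dots,\ell_n)$ of positive integers with even sum,
let $M(\lv)$ count the symmetric non-negative integer matrices with zero diagonal
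and row sums $\ell_1,\dots,\ell_n$. These correspond to the labelled loop-free
multigraphs with degree sequence~$\lv$. Let $\ell$ be the average row sum, put
$\la=\ell/(n-1)$, and write $M(n,\ell)$ for $M(\lv)$ when the row sums are equal.

The asymptotics of $M(n,\ell)$ are known in two ranges. Following work of
Read~\cite{Read} and of Bender and Canfield~\cite{BC} on bounded row sums,
Greenhill and McKay~\cite{GM} estimated $M(\lv)$ when
$\max_j\ell_j^3=o(n\ell)$, which for equal row sums means $\ell=o(n^{1/2})$.
At the other end, McKay and McLeod~\cite{MM} defined
\[
 \Mn(n,\ell)=\biggl(\frac{\la^\la}{(1+\la)^{1+\la}}\biggr)^{\!\binom n2}
 \binom{n+\ell-2}{\ell}^{\!n}
\]
and proved that $M(n,\ell)=\sqrt2\,e^{3/4}\Mn(n,\ell)(1+O(n^{-b}))$ when
$\la\ge1/(3a\log n)$, where $a,b>0$ and $a+b<\frac12$. De Jong and
Wulkenhaar~\cite{JW} treated large row sums that stay close to their average.
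McKay and McLeod conjectured that their formula is asymptotically correct for
every $\ell\ge1$. More precisely, they defined $\varDelta(n,\ell)$ by
\begin{equation}\label{E:Delta}
 M(n,\ell)=\Mn(n,\ell)\,\sqrt2\,\exp\biggl(\frac34+\frac{3\ell+1}{12\ell(n-1)}
 +\frac{\varDelta(n,\ell)}{n(n-1)}\biggr)
\end{equation}
and conjectured that $\abs{\varDelta(n,\ell)}<1$ for $n\ge5$.

We know of no asymptotic formula proved between these two ranges. For simple
graphs the corresponding gap was closed by Liebenau and Wormald~\cite{LW}.
Asymptotic expansions for the number of simple regular graphs were found by
de Panafieu~\cite{dP} for fixed degree, and by Isaev and McKay~\cite{IM} when the
graph and its complement have degree at least a fixed power of~$n$.

Our first theorem places no restriction on the size of~$\ell$. It uses the
bounded parameter
\begin{equation}\label{E:t}
 t=\frac{(1+2\la)^2}{\la(1+\la)n}
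  =\frac1\ell+\frac1n\Bigl(4-\frac1\ell-\frac1{1+\la}\Bigr).
\end{equation}

\begin{thm}\label{T:main}
There are polynomials $Q_1,Q_2,\dots$ with rational coefficients and
$\deg Q_k\le k$ such that, for each fixed $m\ge1$,
\[
 M(n,\ell)=\Mn(n,\ell)\,\sqrt2\,
 \exp\biggl(\frac34+\sum_{k=1}^{m-1}\frac{Q_k(t)}{n^k}+O(n^{-m})\biggr)
\]
as $n\to\infty$, uniformly over all integers $\ell\ge1$ with $n\ell$ even.
The first two are
\[
 Q_1(t)=\frac{3+t}{12},\qquad Q_2(t)=\frac{23-42t+22t^2}{24}.
\]
\end{thm}

The case $m=1$ proves the conjectured asymptotic formula, with relative error
$O(n^{-1})$. The case $m=3$ shows that $\varDelta(n,\ell)$ is bounded as
$n\to\infty$, but that the best asymptotic bound is $\frac{25}{24}$ rather than~$1$.

\begin{cor}\label{C:Delta}
Uniformly over $\ell\ge1$ with $n\ell$ even,
\[
 \varDelta(n,\ell)=\frac{25}{24}-\frac1{12(1+\la)}-\frac{23\ell-11}{12\ell^2}+O(n^{-1}).
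\]
In particular there is a constant $C$ such that, for all sufficiently large $n$,
we have $\abs{\varDelta(n,\ell)}<1$ if $\ell\le n-C$, and $\varDelta(n,\ell)>1$
if $\ell\ge n+C$.
\end{cor}

For unequal row sums we adapt the maximum entropy model and the notion of
tameness of Barvinok and Hartigan~\cite{BH1,BH2}. Given $B\ge1$, call $\lv$
\emph{$B$-tame} if there are $r_1,\dots,r_n\in(0,1)$ such that the numbers
$\la_{jk}=r_jr_k/(1-r_jr_k)$ satisfy
\begin{equation}\label{E:tame}
 \sum_{k\ne j}\la_{jk}=\ell_j\quad(1\le j\le n),\qquad
 \la/B\le\la_{jk}\le B\la\quad(1\le j,k\le n).
\end{equation}
Equal row sums are $1$-tame, with each $r_j$ equal to $r=\sqrt{\la/(1+\la)}$.
More generally, Lemma~\ref{L:tame} gives tameness with bounded $B$ at every
density if $\max_j\ell_j\le(2-\ep)\min_j\ell_j$. If $\ell=o(n)$, it allows any
constant in place of $2-\ep$. Define
\[
 \Mn(\lv)=\prod_{j<k}(1-r_jr_k)\;\prod_{j=1}^n\,[x^{\ell_j}]\prod_{k\ne j}(1-r_kx)^{-1},
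\]
which equals $\Mn(n,\ell)$ for equal row sums, and put
\begin{gather*}
 v_{jk}=\la_{jk}(1+\la_{jk}),\qquad \sigma_j^2=\sum_{k\ne j}v_{jk},\qquad
 \gamma_j=\sum_{k\ne j}\frac{\la_{jk}v_{jk}}{\sigma_j^2},\qquad
 V=\Bigl(\frac{v_{jk}}{\sigma_j\sigma_k}\Bigr)_{j,k=1}^n,\\
 w_k=\sum_{j=1}^n\frac{v_{jk}(\gamma_j-\la_{jk})}{\sigma_j^2\sigma_k},\qquad
 S=\sum_{j,k=1}^n\frac{v_{jk}}{\sigma_j^2\sigma_k^2}
 \bigl((\gamma_j-\la_{jk})(\gamma_k-\la_{jk})+\tfrac12v_{jk}\bigr),\\
 \varXi=\det(I+V)^{-1/2}
 \exp\bigl(\tfrac12\tr V+\tfrac12S-\tfrac12\wv^{\mathsf T}(I+V)^{-1}\wv\bigr).
\end{gather*}

\begin{thm}\label{T:tame}
Fix $B\ge1$. As $n\to\infty$, uniformly over all $B$-tame sequences of positive
integers with even sum, we have $1\le\varXi=O(1)$ and
\[
 M(\lv)=2\,\varXi\,\Mn(\lv)\bigl(1+O(n^{-1/2})\bigr).
\]
\end{thm}

The obstacle to the method of~\cite{MM} at low density is cancellation in the
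$n$-dimensional Cauchy integral; see~\cite{IM} for the same phenomenon in graphs.
In Section~\ref{S:integral} we rewrite that integral as a Gaussian average of a
product of one-dimensional integrals, so that the cancellation takes place inside
each factor. This step is a Hubbard--Stratonovich transformation. It was applied
to regular graphs of fixed degree by Evnin and Horinouchi~\cite{EH}, and related
representations appear in~\cite{dP,DG}. Our contribution is to estimate the
average uniformly in the row sums, using its invariance under M\"obius maps of
the unit disc.

Section~\ref{S:central} evaluates the central part of the average and
Section~\ref{S:rest} bounds the remainder. The results above are deduced in
Section~\ref{S:proofs}. Section~\ref{S:tame} gives the criterion for tameness, and
Section~\ref{S:exact} compares Corollary~\ref{C:Delta} with exact values.

Throughout, $n$ is sufficiently large. The letters $c$ and $C$ denote positive
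constants that depend only on $B$ and may change between occurrences. Constants
implied by $O(\,)$ may also depend on parameters described as fixed, but never
on~$\lv$. We write $f\asymp g$ for $cg\le f\le Cg$, and $\E[X;\mathcal A]$ for the
integral of $X$ over the event~$\mathcal A$.

\section{A Gaussian integral for $M(\lv)$}\label{S:integral}

Until the end of Section~\ref{S:rest}, $\lv$ is $B$-tame and has even sum.

As in the na\"\i ve model of~\cite{MM}, fill the upper triangle of a symmetric
zero-diagonal matrix with independent geometric variables, the entry in position
$(j,k)$ having mean~$\la_{jk}$. Each matrix with row sums $\lv$ has probability
$p_*=\prod_{j<k}(1-r_jr_k)\prod_jr_j^{\ell_j}$. With $u=e^{i\theta}-1$, define
\[
 \phi_{jk}(\theta)=\frac1{1-\la_{jk}u},\qquad
 \chi_j(\theta)=e^{-i\ell_j\theta}\prod_{k\ne j}\phi_{jk}(\theta),\qquad
 p_j=\frac1{2\pi}\int_{-\pi}^\pi\chi_j(\theta)\,d\theta .
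\]
Then $\phi_{jk}$ is the characteristic function of an entry, $p_j$ is the
probability that row $j$ has sum $\ell_j$, and $\Mn(\lv)=p_1\cdots p_n/p_*$.
By Fourier inversion, the ratio $R=M(\lv)/\Mn(\lv)$ is
\begin{equation}\label{E:fourier}
 R=\frac1{\prod_j2\pi p_j}\int_{[-\pi,\pi]^n}\prod_j\chi_j(\theta_j)
 \prod_{j<k}\frac{\phi_{jk}(\theta_j+\theta_k)}{\phi_{jk}(\theta_j)\phi_{jk}(\theta_k)}\,d\tv .
\end{equation}
We will use the complex averages
$\av f_j=(2\pi p_j)^{-1}\int_{-\pi}^\pi\chi_j(\theta)f(\theta)\,d\theta$.
Note that $\av1_j=1$.

Let $g_1,g_2,\dots$ be independent standard real normal variables, and put
\[
 G(x)=\sum_{k\ge1}\frac{g_kx^k}{\sqrt k},\qquad
 K(x,x')=\E\,G(x)G(x')=-\log(1-xx').
\]
Almost surely $G$ is analytic in the unit disc, and $\overline{G(x)}=G(\bar x)$.
We will use the Gaussian shift formula: if $X$ is real, centred and jointly
Gaussian with $G$, then weighting the probability measure by $e^X/\E e^X$ gives
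$G$ the original law of $G+h$, where $h(x)=\E\,XG(x)$.

For $0<\rho<1$, let $\tau_\rho x=(x-\rho)/(1-\rho x)$. A direct calculation gives
\begin{equation}\label{E:mobius}
 K(x,x')-K(x,\rho)-K(\rho,x')+K(\rho,\rho)=K(\tau_\rho x,\tau_\rho x').
\end{equation}
Define the following functions of $\theta$:
\begin{gather*}
 x_j=r_je^{i\theta},\qquad y_j=\tau_{r_j}x_j=\frac{\sqrt{v_{jj}}\,u}{1-\la_{jj}u},
 \qquad Z_j=G(x_j)-G(r_j),\\
 W_j=\exp\bigl(Z_j-\tfrac12K(y_j,y_j)\bigr).
\end{gather*}
By $\log W_j$ we always mean the exponent displayed here. In expressions involving
a vector $\tv$, functions with subscript $j$ are evaluated at~$\theta_j$.
Finally, put
\begin{gather*}
 \psi_j=\av{W_j}_j,\qquad \varPsi=\prod_{j=1}^n\psi_j,\qquad
 H(x)=\sum_{k=1}^nK(x,r_k),\qquad F=G+H,\\
 T(f)=f(r)-f(-r),\qquad \cH=\{T(F)>0\},
\end{gather*}
where $r=\sqrt{\la/(1+\la)}$ as before. By~\eqref{E:mobius},
\begin{equation}\label{E:chiW}
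 \chi_jW_j=e^{-i\ell_j\theta}\biggl(\frac{1-x_j^2}{1-r_j^2}\biggr)^{\!1/2}
 e^{F(x_j)-F(r_j)}.
\end{equation}

\begin{lem}\label{L:rep}
Each $\psi_j$ is real, and $R=\E\varPsi=2\,\E[\varPsi;\cH]$.
\end{lem}

\begin{proof}
By~\eqref{E:mobius}, $\E Z_j^2=K(y_j,y_j)$, so
$\E\prod_jW_j=\exp\sum_{j<k}\E Z_jZ_k$. With $u=e^{i\theta_j}-1$ and
$u'=e^{i\theta_k}-1$, we have
\begin{equation}\label{E:cov}
 \exp(\E Z_jZ_k)=\frac{\phi_{jk}(\theta_j+\theta_k)}{\phi_{jk}(\theta_j)\phi_{jk}(\theta_k)}
 =\biggl(1-\frac{v_{jk}uu'}{(1-\la_{jk}u)(1-\la_{jk}u')}\biggr)^{\!-1}.
\end{equation}
Since $\E\prod_j\abs{W_j}$ is continuous in $\tv$, Fubini's theorem
and~\eqref{E:fourier} give $R=\E\varPsi$.

By~\eqref{E:chiW}, $\psi_j$ is a positive constant times
$e^{-G(r_j)}[x^{\ell_j}]\sqrt{1-x^2}\,e^{F(x)}$, which is real. Weighting by
$\exp(-\sum_jG(r_j))$ shifts $G$ by $-H$. Hence $\E[\varPsi;\pm T(F)>0]$ is a
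constant, the same for both signs, times
\[
 \E\Bigl[\,\prod_j[x^{\ell_j}]\sqrt{1-x^2}\,e^{G(x)}\,;\ \pm T(G)>0\Bigr].
\]
Replacing $G(x)$ by $G(-x)$ preserves the law of $G$ and negates $T(G)$. It leaves
the product unchanged because $\sum_j\ell_j$ is even. So the two signs contribute
equally, while $T(F)=0$ has probability zero.
\end{proof}

\section{The central part of the integral}\label{S:central}

In this section we introduce a measure $N$ of the size of $G$ and evaluate the
contribution from $N\le\log n$. Put
\[
 s=\sqrt{\la(1+\la)},\qquad \sigma=s\sqrt n\ge1,\qquad L=L(\theta)=\log(1+s^2\abs u^2).
\]
Tameness gives $v_{jk}\asymp s^2$, $\sigma_j\asymp\sigma$ and
$\la_{jk},\gamma_j=O(s)$. Since $\abs{1-\la_{jk}u}^2=1+v_{jk}\abs u^2$,
\begin{equation}\label{E:basic}
 -\log\abs{\phi_{jk}}\asymp L,\qquad \abs{\chi_j}\le e^{-cnL},\qquad
 \abs{K(y_j,y_j)}\le-\log(1-\abs{y_j}^2)\le CL .
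\end{equation}
Also, because $(1+x/n)^n$ increases with $n$, for each fixed $k$ we have
\begin{equation}\label{E:decay}
 e^{-cnL(z/\sigma)}\le\Bigl(1+\frac{4z^2}{\pi^2n}\Bigr)^{\!-cn}
 =O\bigl((1+\abs z)^{-k}\bigr)\qquad(\abs z\le\pi\sigma).
\end{equation}

Let $d$ be the hyperbolic metric on the unit disc, normalised so that
$d(x,\rho)=\artanh\abs{\tau_\rho x}$. For $f$ analytic in the disc, define
\[
 \norm f=\sup_{\abs x<1}\frac{\abs{f(x)-f(r)}}{1+d(x,r)},
\]
and put
\[
 N=1+\norm G,\qquad R_0=\E[\varPsi;N\le\log n].
\]

\begin{lem}\label{L:tail}
The law of $N$ does not depend on $r$, and $\E e^{c_0N^2}<\infty$ for an absolute
constant $c_0>0$.
\end{lem}

\begin{proof}
By~\eqref{E:mobius}, the processes $G(x)-G(r)$ and $G(\tau_rx)$ have the same law,
so we may replace $r$ by~$0$. Each of the four variables
$\pm\Re G(x)\pm\Im G(x)$ has variance at most $2K(x,\bar x)$. Therefore
$\E e^{\abs{G(x)}}\le4/(1-\abs x^2)$, and $(1-\abs x^2)e^{\abs{G(x)}}$ is almost
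surely integrable over the disc. The function $e^{\abs G}$ is subharmonic.
Averaging it over the disc with centre $x$ and radius $\frac12(1-\abs x)$ shows that
$(1-\abs x)^3e^{\abs{G(x)}}$ is almost surely bounded, so $N<\infty$ almost surely.
Now apply Fernique's theorem~\cite{F}: if the supremum $X$ of the absolute values
of a countable centred Gaussian family is almost surely finite, then
$\E e^{aX^2}<\infty$ for some $a>0$.
\end{proof}

\begin{lem}\label{L:taylor}
Let $\rho\in\{r,r_1,\dots,r_n\}$, and let $f_q$ be the coefficient of $u^q$ in the
Taylor series of $f(\rho(1+u))$. For fixed $k\ge1$ we have $f_k=O(\norm fs^k)$
and, for all real $\theta$,
\begin{align}
 f(\rho e^{i\theta})-f(\rho)&=\sum_{q=1}^{k-1}f_qu^q+O(\norm fs^k\abs u^k),\label{E:taylor}\\
 \abs{f(\rho e^{i\theta})-f(\rho)}&\le C\norm f\,(\sqrt L+L).\label{E:growth}
\end{align}
\end{lem}

\begin{proof}
We have $d(r_j,r)=\abs{\arsinh\sqrt{\la_{jj}}-\arsinh\sqrt\la}\le C$, and hence
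\[
 \abs{f(x)-f(\rho)}\le C\norm f\,(1+d(x,\rho)).
\]
Also $\rho/(1-\rho^2)\asymp s$. So there is a constant $c_1>0$ such that
$\abs{\tau_\rho(\rho(1+u))}\le\frac12$ for all complex $u$ with $s\abs u\le2c_1$.
Cauchy's estimates now give the bound on $f_k$, and both displayed claims when
$s\abs u\le c_1$. If $u=e^{i\theta}-1$ and $s\abs u>c_1$, then
\[
 1+d(\rho e^{i\theta},\rho)=1+\arsinh\frac{\rho\abs u}{1-\rho^2}\le CL\le Cs\abs u,
\]
and $(s\abs u)^q=O((s\abs u)^k)$ for $q\le k$. Both claims follow again.
\end{proof}

Let $a_j$ and $b_j$ be the coefficients of $u$ and $u^2$ in $G(r_j(1+u))$. They are
real, with $a_j=O(Ns)$ and $b_j=O(Ns^2)$. We have
$K(y_j,y_j)=v_{jj}u^2+O(s^3\abs u^3)$, by Taylor's theorem when $s\abs u$ is small
and by~\eqref{E:basic} otherwise. Thus, for all $\theta$,
\begin{equation}\label{E:logW}
\begin{gathered}
 \log W_j=O(Ns\abs u),\qquad \log W_j=a_ju+O(Ns^2\abs u^2),\\
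 \log W_j=a_ju+(b_j-\tfrac12v_{jj})u^2+O(Ns^3\abs u^3).
\end{gathered}
\end{equation}
Moreover $\abs{\log W_j}\le CN(\sqrt L+L)$ by~\eqref{E:basic} and~\eqref{E:growth}.
So for fixed $A$,
\begin{equation}\label{E:dom}
 \abs{\chi_j}\,e^{\abs{\log W_j}}=O(e^{-cnL})\qquad\text{if }N\le A\sqrt n .
\end{equation}

\begin{lem}\label{L:crude}
We have $p_j\asymp1/\sigma$. For fixed $A$, we have $\abs{\psi_j}\le1+o(1)$
uniformly on the event $\cH\cap\{N\le A\sqrt n\}$.
\end{lem}

\begin{proof}
Consider any sequence of choices of $n$, $\lv$ and $j$ with $n\to\infty$, together
with realisations of $G$ in the stated event for the second claim. By passing to
subsequences, it suffices to treat two cases.

Suppose that $\sigma\to\infty$, and put $\theta=z/\sigma_j$ with $z$ fixed. From
\[
 \log\phi_{jk}(\theta)=i\la_{jk}\theta-\tfrac12v_{jk}\theta^2+O\bigl(s^2(1+s)\abs\theta^3\bigr)
\]
and~\eqref{E:tame}, we get $\chi_j(\theta)\to e^{-z^2/2}$. Since $a_j$ is real,
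\eqref{E:logW} gives
\[
 \log\abs{W_j}=a_j(\cos\theta-1)+O(Ns^2\theta^2)=O(\sigma^{-1}+n^{-1/2})\to0 .
\]
By \eqref{E:basic}, \eqref{E:decay}, \eqref{E:dom} and dominated convergence, both
$\sigma_j\int\chi_j\,d\theta$ and $\sigma_j\int\abs{\chi_jW_j}\,d\theta$ tend to
$\sqrt{2\pi}$. This proves both claims.

Suppose instead that $\sigma$ is bounded. Then $\ell_j$ is bounded, and $r$ and all
the $r_k$ have order $n^{-1/2}$. Hence $\chi_j=e^{\ell_ju-i\ell_j\theta}+o(1)$
uniformly in $\theta$, and
\[
 p_j=e^{-\ell_j}\ell_j^{\ell_j}/\ell_j!+o(1).
\]
This proves the first claim. Since $G(x)-G(r)=O(N)$ for $\abs x\le\frac12$, we have
$G(x)=g_1x+O(N\abs x^2)$ for $\abs x\le\frac14$. Consequently
$F(x)=\beta x+O(n^{-1/2})$ for $x=O(n^{-1/2})$, where
$\beta=g_1+\sum_kr_k=O(\sqrt n)$. With $\nu=\beta r_j=O(1)$, formula~\eqref{E:chiW} gives
\[
 p_j\psi_j=e^{-\nu}\nu^{\ell_j}/\ell_j!+o(1).
\]
On $\cH$ we have $0<T(F)=2\beta r+o(1)$, so $\nu\ge-o(1)$. The second claim follows
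because $e^{-\nu}\nu^{\ell_j}$ is largest on $[0,\infty)$ at $\nu=\ell_j$.
\end{proof}

Combining $p_j\asymp1/\sigma$ with~\eqref{E:decay} and~\eqref{E:dom}, we obtain for
fixed $k$ and $N\le\sqrt n$ that
\begin{equation}\label{E:moment}
 \av f_j=O(n^{-k/2})\qquad\text{whenever }\abs f\le(s\abs u)^ke^{\abs{\log W_j}}.
\end{equation}
Further, if $f$ is analytic in $u$ near the circle $\abs{1+u}=1$, then the
$\theta$-derivative of $\chi_jf$ has integral zero. By~\eqref{E:tame}, this says that
\begin{equation}\label{E:parts}
 \Bigl\langle f\sum_{k\ne j}\frac{v_{jk}u}{1-\la_{jk}u}+(1+u)\frac{df}{du}\Bigr\rangle_{\!j}=0 .
\end{equation}

\begin{lem}\label{L:local}
Put $U_j=(\gamma_ja_j-b_j+\frac12v_{jj}-\frac12a_j^2)/\sigma_j^2$. Then
$U_j=O(N^2/n)$ and $U_j\le CN/n$. If $N\le\sqrt n$, then
$\psi_j=1+U_j+O(N^3n^{-3/2})$.
\end{lem}

\begin{proof}
The bounds on $U_j$ follow from those on $a_j$ and $b_j$. The sum
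in~\eqref{E:parts} equals $\sigma_j^2(u+\gamma_ju^2+O(s^2\abs u^3))$. Taking $f=1$ and
using~\eqref{E:moment}, we find
\[
 \av u_j=-\gamma_j\av{u^2}_j+O(s^{-1}n^{-3/2}).
\]
In particular $\av u_j=O(1/(sn))=O(n^{-1/2})$. Taking $f=u$ then gives
$\sigma_j^2\av{u^2}_j=-1+O(n^{-1/2})$. Thus
\[
 \av u_j=\gamma_j\sigma_j^{-2}+O(s^{-1}n^{-3/2}),\qquad
 \av{u^2}_j=-\sigma_j^{-2}+O(s^{-2}n^{-3/2}).
\]
By~\eqref{E:logW},
\[
 W_j=1+a_ju+\bigl(b_j-\tfrac12v_{jj}+\tfrac12a_j^2\bigr)u^2
 +O\bigl(N^3s^3\abs u^3e^{\abs{\log W_j}}\bigr).
\]
Apply $\av{\,\cdot\,}_j$, bounding the last term by~\eqref{E:moment}.
\end{proof}

We can now evaluate $R_0$, first in general and then more accurately for equal
row sums.

\begin{thm}\label{T:R0}
We have $1\le\varXi=O(1)$ and $R_0=\varXi+O(n^{-1/2})$.
\end{thm}

\begin{proof}
Let $U=\sum_jU_j$, so that $U\le CN$. For $N\le\log n$, Lemma~\ref{L:local} gives
$\varPsi=e^U(1+O(N^3n^{-1/2}))$. By Lemma~\ref{L:tail}, $\E e^U=O(1)$ and
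$R_0=\E e^U+O(n^{-1/2})$.

Expanding the logarithm of~\eqref{E:cov}, which also holds for $j=k$ with two
separate arguments, we obtain
\[
 \E a_ja_k=v_{jk},\qquad \E a_jb_k=\la_{jk}v_{jk},\qquad
 \E b_jb_k=\la_{jk}^2v_{jk}+\tfrac12v_{jk}^2 .
\]
Hence $\E U=0$, and $\E e^U\ge1$ by Jensen's inequality. Put $\xi_j=a_j/\sigma_j$ and
$Y=\sum_j(\gamma_ja_j-b_j)/\sigma_j^2$. Then $\xv$ has covariance matrix $V$,
$\E Y^2=S$, $\E Y\xv=\wv$, and $U=Y+\frac12\tr V-\frac12\abs\xv^2$. The shift
formula and completion of the square give
\[
 \E e^U=e^{(\tr V+S)/2}\;\E e^{-\abs{\xv+\wv}^2/2}=\varXi. \qedhere
\]
\end{proof}

\begin{thm}\label{T:R0reg}
There are rational polynomials $Q_k$ with $\deg Q_k\le k$ such that, for equal row
sums and fixed $m\ge1$,
\[
 R_0=\frac1{\sqrt2}\exp\biggl(\frac34+\sum_{k=1}^{m-1}\frac{Q_k(t)}{n^k}+O(n^{-m})\biggr).
\]
\end{thm}

\begin{proof}
Here $r_j=r$, and we drop the subscript~$j$. By~\eqref{E:mobius},
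\[
 \tilde G(y)=G(\tau_r^{-1}y)-G(r)=\sum_{k\ge1}\tilde g_ky^k/\sqrt k
\]
has the same law as~$G$. As a function of $y$,
\[
 W=W(y)=\sqrt{1-y^2}\,e^{\tilde G(y)}=\sum_{k\ge0}\zeta_ky^k,\qquad
 \zeta_0=1,\quad\zeta_2=\tfrac12(\tilde g_1^2-1)+\tilde g_2/\sqrt2 .
\]
We have $\tilde G(y)=O(N\abs y)$ for $\abs y\le\frac12$. Hence $-\zeta_2\le CN$, and
$W=O(1)$ for $\abs y\le1/(2N)$. It follows that $\zeta_k=O(N^k)$. It also follows
that $W-\sum_{k<q}\zeta_ky^k=O(N^q\abs y^q(1+\abs W))$ for fixed $q$, by Cauchy's
estimates if $\abs y\le1/(4N)$ and trivially otherwise.

Put $\delta=n^{-1/2}$, $\omega=\sqrt t=O(1)$ and $\mu_k=n^{k/2}\av{y^k}$. Since
$\abs y\le s\abs u$, \eqref{E:moment} gives
\begin{equation}\label{E:psi}
 \psi=\sum_{k<q}\zeta_k\mu_k\delta^k+O(N^q\delta^q)\qquad(N\le\log n).
\end{equation}
The sum in~\eqref{E:parts} is now $(n-1)sy$, and
$(1+u)\,dy/du=s(1+\omega\sqrt n\,y+y^2)$. Taking $f=y^k$ gives
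\begin{equation}\label{E:rec}
 \mu_0=1,\quad\mu_1=0,\qquad
 \bigl(1+(k-1)\delta^2\bigr)\mu_{k+1}=-k(\omega\mu_k+\mu_{k-1})\quad(k\ge1).
\end{equation}
So $\mu_2=-1$. By induction, for $k\ge2$, $\mu_k$ is a polynomial in $\omega$ of
degree at most $k-2$ and of the same parity as $k$. Its coefficients are rational
functions of $\delta^2$ that are regular at~$0$.

Call a formal power series in $\delta$ over $\mathbb Q[\omega,\zeta_2,\zeta_3,\dots]$
\emph{admissible} if each of its monomials
$\delta^q\omega^a\zeta_{k_1}\cdots\zeta_{k_p}$ satisfies
\[
 a\le q,\qquad a\equiv k_1+\dots+k_p\equiv q\pmod2 .
\]
The admissible series form a ring containing $\delta^2$ and
$\varPhi=\sum_{k\ge2}\zeta_k\mu_k\delta^{k-2}$. The constant term of $\varPhi$ is
$-\zeta_2$. Therefore
\begin{equation}\label{E:P}
 \exp\bigl(\zeta_2+\delta^{-2}\log(1+\delta^2\varPhi)\bigr)=1+\sum_{q\ge1}P_q\delta^q
\end{equation}
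is admissible. For $N\le\log n$, \eqref{E:psi} with $q=2m+2$ and Taylor's theorem give
\[
 \varPsi=\psi^n=e^{-\zeta_2}\biggl(1+\sum_{q=1}^{2m-1}P_q\delta^q
 +O\bigl(N^{O(1)}n^{-m}\bigr)\biggr).
\]
Let $\E^*$ denote expectation weighted by $e^{-\zeta_2}/\E e^{-\zeta_2}$, and note
that $\E e^{-\zeta_2}=e^{3/4}/\sqrt2$. Since $-\zeta_2\le CN$, Lemma~\ref{L:tail}
lets us integrate the error term and remove the restriction $N\le\log n$ from the
other terms. Thus
\[
 R_0=\frac{e^{3/4}}{\sqrt2}\biggl(1+\sum_{q=1}^{2m-1}\delta^q\,\E^*P_q+O(n^{-m})\biggr).
\]
The weighting changes the variance of $\tilde g_1$ to $\frac12$ and the mean of
$\tilde g_2$ to $-1/\sqrt2$, and has no other effect. Hence
\begin{equation}\label{E:star}
 \E^*\zeta_{k_1}\cdots\zeta_{k_p}=[z_1^{k_1}\cdots z_p^{k_p}]\,
 \prod_{a=1}^pe^{-3z_a^2/4}\prod_{1\le a<b\le p}\frac{e^{-z_az_b/2}}{1-z_az_b}.
\end{equation}
This is rational, and it vanishes if $k_1+\dots+k_p$ is odd. By admissibility,
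$\E^*P_q=0$ for odd $q$, while $\E^*P_{2k}$ is a rational polynomial in $t=\omega^2$
of degree at most~$k$. The theorem follows on defining the $Q_k$ by the formal identity
\begin{equation}\label{E:Q}
 \sum_{k\ge1}Q_k(t)z^k=\log\Bigl(1+\sum_{k\ge1}z^k\,\E^*P_{2k}\Bigr).\qedhere
\end{equation}
\end{proof}

\section{The rest of the integral}\label{S:rest}

We now show that the part of $\cH$ with $N>\log n$ is negligible. Put
$\eta=\min\{1,s\}\ge n^{-1/2}$. Since $rr_k/(1-rr_k)\ge\la/B$ and
$L(\pi)=2\log(1+2\la)$,
\[
 T(H)=\sum_k\log\frac{1+rr_k}{1-rr_k}\ge n\log(1+2\la/B)\ge cnL(\pi).
\]
Comparing this with~\eqref{E:growth} at $\rho=r$ and $\theta=\pi$, we see that
\begin{equation}\label{E:T}
 \abs{T(f)}\ge T(H)\quad\Longrightarrow\quad\norm f\ge cn\eta\ge c\sqrt n .
\end{equation}
In particular, $\{N\le\log n\}\subseteq\cH$.

Let $\pv=(\pi,\dots,\pi)$, and define
\begin{gather*}
 \varLambda(\tv)=\sum_jL(\theta_j),\qquad
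 \varLambda_*(\tv)=\min\{\varLambda(\tv),\varLambda(\tv+\pv)\},\qquad
 D(\tv)=\E\prod_j\abs{\chi_jW_j},\\
 h_{\tv}(x)=\sum_j\bigl(\tfrac12K(x,x_j)+\tfrac12K(x,\bar x_j)-K(x,r_j)\bigr).
\end{gather*}

\begin{lem}\label{L:abs}
Weighting by $\prod_j\abs{\chi_jW_j}/D(\tv)$ shifts $G$ by $h_{\tv}$. Moreover,
\[
 D(\tv)\le e^{-cn\varLambda_*(\tv)},\qquad
 \norm{h_{\tv}}\le C\min\bigl\{n\eta,\sqrt{n\varLambda(\tv)}\,\bigr\}.
\]
\end{lem}

\begin{proof}
Put $X=\sum_j\Re G(x_j)$ and $X_0=\sum_jG(r_j)$. Since $H(x)=\E X_0G(x)$,
\eqref{E:chiW} gives
\[
 \prod_j\abs{\chi_jW_j}=\prod_j\abs{\phi_{jj}(2\theta_j)}^{-1/2}\,
 \exp\bigl(X-X_0+\E[(X-X_0)X_0]\bigr).
\]
The first claim is now the shift formula. The exponential has expectation
$\exp(\frac12\E X^2-\frac12\E X_0^2)$, so
\[
 D(\tv)=\prod_j\abs{\phi_{jj}(2\theta_j)}^{-1/2}
 \prod_{j,k=1}^n\abs{\phi_{jk}(\theta_j+\theta_k)\,\phi_{jk}(\theta_j-\theta_k)}^{1/4}.
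\]
Both $D$ and $\varLambda_*$ are invariant under adding $\pv$. In bounding $D$ we may
therefore assume that $\cos\theta_k\ge0$ for at least $n/2$ values of~$k$. For such
$k$ and every $j$,
\[
 \abs{e^{i(\theta_j+\theta_k)}-1}^2+\abs{e^{i(\theta_j-\theta_k)}-1}^2
 =4-4\cos\theta_j\cos\theta_k\ge\abs{e^{i\theta_j}-1}^2,
\]
and hence $L(\theta_j+\theta_k)+L(\theta_j-\theta_k)\ge L(\theta_j)$. Also
$L(2\theta)\le4L(\theta)$. By~\eqref{E:basic},
$D(\tv)\le\exp(C\varLambda(\tv)-cn\varLambda(\tv))$, which gives the bound on~$D$.

For $f(x)=K(x,x_j)-K(x,r_j)$, identity~\eqref{E:mobius} gives
\[
 \abs{f(x)-f(r_j)}=\abs{K(\tau_{r_j}x,y_j)}
 \le-\abs{y_j}\log(1-\abs{\tau_{r_j}x})\le2\abs{y_j}\,d(x,r_j).
\]
As $d(r_j,r)\le C$, we get $\norm f\le C\abs{y_j}$. The same holds with $\bar x_j$ in
place of $x_j$, so $\norm{h_{\tv}}\le C\sum_j\abs{y_j}$. Finally,
$\abs{y_j}\le C\eta$ and $\abs{y_j}^2\le CL(\theta_j)$, and the Cauchy--Schwarz
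inequality completes the proof.
\end{proof}

\begin{lem}\label{L:far}
For all $A>0$ we have
$\E[\abs\varPsi;\cH\cap\{N>A\sqrt n\}]\le C^ne^{-cA^2n}$.
\end{lem}

\begin{proof}
By Lemmas~\ref{L:crude} and~\ref{L:abs}, the left side is at most
\begin{equation}\label{E:far}
 (C\sigma)^n\int_{[-\pi,\pi]^n}e^{-c_2n\varLambda_*(\tv)}\Prob(\mathcal A_{\tv})\,d\tv
\end{equation}
for a constant $c_2>0$, where $\mathcal A_{\tv}$ is the event that
\[
 T(G+h_{\tv}+H)>0\quad\text{and}\quad1+\norm{G+h_{\tv}}>A\sqrt n .
\]
By definition, $(H+h_{\tv})(x)=(H+h_{\tv+\pv})(-x)$. The first inequality is
therefore equivalent to $T(G-h_{\tv+\pv})>T(H)$. By~\eqref{E:T} and
Lemma~\ref{L:abs}, it implies
\[
 \norm{h_{\tv}}\le Cn\eta\le C\norm{G-h_{\tv+\pv}}
 \le C\bigl(N+\sqrt{n\varLambda(\tv+\pv)}\,\bigr).
\]
We also have $\norm{h_{\tv}}\le C\sqrt{n\varLambda(\tv)}$. Using the better of these
bounds in the second inequality, we find that $\mathcal A_{\tv}$ implies
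$N^2+n\varLambda_*(\tv)\ge cA^2n$. Markov's inequality for $e^{c_3N^2}$, with
$c_3=\min\{c_0,c_2/2\}$, now gives
\[
 \Prob(\mathcal A_{\tv})\le C\exp\bigl(\tfrac12c_2n\varLambda_*(\tv)-cA^2n\bigr).
\]
By~\eqref{E:decay}, the integral of $e^{-c_2n\varLambda_*/2}$ is at most
$2(C/\sigma)^n$. Substitution in~\eqref{E:far} proves the lemma.
\end{proof}

\begin{thm}\label{T:conc}
We have $R=2R_0+O(e^{-c\log^2n})$.
\end{thm}

\begin{proof}
By Lemma~\ref{L:rep} and the inclusion $\{N\le\log n\}\subseteq\cH$, it suffices to
bound $\E[\abs\varPsi;\cH\cap\{N>\log n\}]$. We consider three ranges of~$N$.

If $\ep>0$ is a small enough constant, Lemma~\ref{L:local} shows that
\[
 0<\psi_j\le1+\frac{CN}n+\frac{c_0N^2}{4n}\qquad(N\le\ep\sqrt n).
\]
So $\abs\varPsi\le Ce^{c_0N^2/2}$ there. By Lemma~\ref{L:tail}, the range
$\log n<N\le\ep\sqrt n$ contributes $O(e^{-c\log^2n})$.

Next, by Lemma~\ref{L:far}, we can fix $A$ so large that the range $N>A\sqrt n$
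contributes at most $e^{-n}$.

In the remaining range, $\abs\varPsi\le e^{o(n)}$ on $\cH$ by Lemma~\ref{L:crude}.
This range has probability $O(e^{-c_0\ep^2n})$, so it contributes $O(e^{-cn})$.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

Theorem~\ref{T:tame} follows from Theorems~\ref{T:R0} and~\ref{T:conc}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
The expansion follows from Theorems~\ref{T:R0reg} and~\ref{T:conc}. Since $Q_1$ and
$Q_2$ have degree at most~$2$, we can identify them from their values at
$t=0,\frac12,1$.

For $t=0$, set $\omega=0$ in the formal definitions. By~\eqref{E:rec}, $\mu_k=0$ for
odd $k$, while $\mu_4=3-6\delta^2+\cdots$ and $\mu_6=-15+\cdots$. The exponent
in~\eqref{E:P} is then $J_1\delta^2+J_2\delta^4+\cdots$, where
\[
 J_1=3\zeta_4-\tfrac12\zeta_2^2,\qquad
 J_2=-6\zeta_4-15\zeta_6+3\zeta_2\zeta_4-\tfrac13\zeta_2^3 .
\]
Using
$e^{-z/2}/(1-z)=1+\frac12z+\frac58z^2+\frac{29}{48}z^3+\frac{233}{384}z^4+\cdots$
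in~\eqref{E:star}, we obtain the following values.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc}
 X&\zeta_4&\zeta_2^2&\zeta_6&\zeta_2\zeta_4&\zeta_2^3&\zeta_4^2&\zeta_2^2\zeta_4&\zeta_2^4\\ \hline
 \E^*X&\frac9{32}&\frac{19}{16}&-\frac9{128}&-\frac{87}{128}&-\frac{109}{64}
 &\frac{3187}{3072}&\frac{683}{512}&\frac{873}{256}
\end{array}
\]
Hence $\E^*J_1=\frac14$, $\E^*J_1^2=\frac{99}{16}$ and $\E^*J_2=-\frac{101}{48}$.
By~\eqref{E:Q},
\[
 Q_1(0)=\tfrac14,\qquad
 Q_2(0)=-\tfrac{101}{48}+\tfrac12\bigl(\tfrac{99}{16}-\tfrac1{16}\bigr)=\tfrac{23}{24}.
\]

For $\ell=1$ and even $n$, we have $M(n,1)=n!/(2^{n/2}(n/2)!)$ and
$\Mn(n,1)=n^{n/2}(1-1/n)^{n(n+1)/2}$. Stirling's series gives
\[
 \log\frac R{\sqrt2}=\frac34+\frac1{3n}+\frac7{24n^2}+O(n^{-3}),
 \qquad t=1+\frac2n+O(n^{-2}).
\]
So $Q_1(1)=\frac13$, which shows that $Q_1(t)=(3+t)/12$. It then follows that
$Q_2(1)=\frac7{24}-\frac16=\frac18$.

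For $\ell=2$, the components of the multigraph are double edges and cycles. So
$M(n,2)$ has exponential generating function
\[
 \frac{e^{-x/2+x^2/4}}{\sqrt{1-x}}
 =e^{-1/4}\bigl((1-x)^{-1/2}+\tfrac14(1-x)^{3/2}+O((1-x)^{7/2})\bigr).
\]
Singularity analysis~\cite[Chapter~VI]{FS} and Stirling's series give
\[
 M(n,2)=\sqrt2\,\Bigl(\frac ne\Bigr)^{\!n}
 \exp\Bigl(-\frac14-\frac1{24n}+\frac3{16n^2}+O(n^{-3})\Bigr).
\]
Since $\Mn(n,2)=n^n\bigl((n-1)/(n+1)\bigr)^{n(n+1)/2}$, we have
\[
 \log\frac R{\sqrt2}=\frac34+\frac7{24n}+\frac{25}{48n^2}+O(n^{-3}),
 \qquad t=\frac12+\frac5{2n}+O(n^{-2}).
\]
Thus $Q_2(\frac12)=\frac{25}{48}-\frac5{24}=\frac5{16}$. Interpolation gives
$Q_2(t)=(23-42t+22t^2)/24$.
\end{proof}

The arithmetic can be checked by computing the leading coefficient of $Q_2$
separately. The coefficient of $\omega^4$ in $P_4$ is
\[
 -120\zeta_6+48\zeta_3\zeta_5+18\zeta_4^2-12\zeta_3^2\zeta_4+\tfrac23\zeta_3^4 .
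\]
By~\eqref{E:star}, $\E^*\zeta_3\zeta_5=-\frac{143}{256}$,
$\E^*\zeta_3^2\zeta_4=\frac{123}{1024}$ and $\E^*\zeta_3^4=\frac{9505}{3072}$, so its
expectation is $\frac{265}{288}$. The leading coefficient is therefore
$\frac{265}{288}-\frac12(\frac1{12})^2=\frac{11}{12}$, in agreement with the above.

\begin{proof}[Proof of Corollary~\ref{C:Delta}]
Comparing~\eqref{E:Delta} with Theorem~\ref{T:main} for $m=3$, and
using~\eqref{E:t}, we get
\[
 \varDelta(n,\ell)=-\frac14-\frac1{12\ell}
 +\frac1{12}\Bigl(4-\frac1\ell-\frac1{1+\la}\Bigr)+Q_2(1/\ell)+O(n^{-1}).
\]
This is the stated formula. It can also be written as
\[
 \varDelta(n,\ell)-1=\frac{\ell-n+1}{24(\ell+n-1)}-\frac{23\ell-11}{12\ell^2}+O(n^{-1}).
\]
The second fraction lies in $(0,1]$, so $\varDelta(n,\ell)\ge-\frac1{24}-O(n^{-1})$.
It is $O(n^{-1})$ when $\ell\ge n$. The first fraction increases with $\ell$ and
equals $(1\pm C)/(48n)+O(n^{-2})$ at $\ell=n\pm C$. Taking $C$ large enough proves
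the remaining claims.
\end{proof}

\section{Tame row sums}\label{S:tame}

In this section we give a condition for Theorem~\ref{T:tame} that involves only the
largest and smallest row sums. The same threshold occurs for dense rectangular
tables in the work of Dittmer, Lyu and Pak~\cite{DLP} and Lyu and
Mukherjee~\cite{LM}. We include a proof because we need uniformity in the density.

\begin{lem}\label{L:tame}
For each $\ep\in(0,1)$ there is a $B$ such that, for sufficiently large $n$, the
sequence $\lv$ is $B$-tame whenever
\[
 \ep\,\ell_{\max}\le\ell_{\min}\qquad\text{and}\qquad
 \ell_{\max}^2\le(1-\ep)\,\ell_{\min}(n+2\ell_{\max}).
\]
\end{lem}

\begin{proof}
Consider $\sum_j\ell_jz_j-\sum_{j<k}\log(1-e^{-z_j-z_k})$ on the region where
$z_j+z_k>0$ for all $j<k$. At most one coordinate is negative, and its absolute
value is then smaller than every other coordinate. So
$\sum_j\ell_jz_j\ge\frac12\max_j\abs{z_j}$ for large~$n$. The function thus tends to
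infinity both at infinity and at the boundary, and has a minimum. There the numbers
$r_j=e^{-z_j}$ satisfy the equations in~\eqref{E:tame}, with $r_jr_k<1$ for $j\ne k$.

Relabel so that $r_1\ge\dots\ge r_n$, and put
\[
 \beta=\frac{\ell_{\max}}{n-2},\qquad\alpha=\frac{\ell_{\min}-\beta}{n-2},\qquad
 \hat\alpha=\frac\alpha{1+\alpha},\qquad\hat\beta=\frac\beta{1+\beta},\qquad
 q=\frac{r_1}{r_n}.
\]
For $1<k<n$ we have $\la_{nk}\le\la_{1n}\le\la_{1k}$. The average of $\la_{1k}$ over
these $k$ is at most $\beta$. Hence $\la_{1n}\le\beta$, and the average of
$\la_{nk}$ is at least~$\alpha$. It follows that $\hat\alpha\le r_1r_n\le\hat\beta$.

Now $\la_{1k}=q\la_{nk}/(1-(q-1)\la_{nk})$ is a convex increasing function of
$\la_{nk}$. Jensen's inequality gives $\beta\ge q\alpha/(1-(q-1)\alpha)$, that is,
$q\le\hat\beta/\hat\alpha$. Therefore $r_1^2\le\hat\beta^2/\hat\alpha$ and
$r_n^2\ge\hat\alpha^2/\hat\beta$.

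For large $n$, the hypotheses imply $\beta^2\le(1-\frac12\ep)\alpha(1+2\beta)$.
Hence $r_1<1$, and
\[
 \la_{11}\le\frac{\beta^2(1+\alpha)}{\alpha(1+2\beta)-\beta^2}\le\frac{2\beta^2}{\ep\alpha},
 \qquad
 \la_{nn}\ge\frac{\alpha^2(1+\beta)}{\beta(1+2\alpha)-\alpha^2}\ge\frac{\alpha^2}{2\beta}.
\]
Every $\la_{jk}$ lies between $\la_{nn}$ and $\la_{11}$, and $\alpha$ and $\beta$ are
within a factor of $\la$ that depends only on~$\ep$.
\end{proof}

\section{Comparison with exact values}\label{S:exact}

The exact counts in~\cite{MM} do not reveal the failure of $\abs\varDelta<1$, because
the error term in Corollary~\ref{C:Delta} is still substantial for small~$n$. The
leading coefficients of the Ehrhart quasipolynomials listed there give
$\lim_{\ell\to\infty}\varDelta(n,\ell)\approx0.52$, $0.57$ and $0.59$ for $n=7$, $8$
and~$9$. By Corollary~\ref{C:Delta}, these limits tend to $\frac{25}{24}$. Similarly,
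the value of $M(19,10)$ given there corresponds to $\varDelta\approx0.62$, while the
main terms of Corollary~\ref{C:Delta} sum to about $0.81$. None of these numerical
values is used in our proofs.

\section{Concluding remarks}

Any further polynomial $Q_k$ can be found by a finite calculation
from~\eqref{E:rec}--\eqref{E:Q}. We have not made the error constants explicit. In
particular, we have not found the smallest $n$ for which $\varDelta(n,\ell)>1$ for
some $\ell$, nor decided whether $\abs{\varDelta(n,\ell)}<\frac{25}{24}$ for all
$n\ge5$. It would also be interesting to know what replaces Theorem~\ref{T:tame} for
row sums that are not tame.

\end{document}
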